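\documentclass[onecolumn,english,pre]{revtex4}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Universal Occupation Laws in the Asymmetric Simple Inclusion Process\\
with General Hopping Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Asymmetric Simple Inclusion Process (ASIP) is a model of one-way transport
in which particles that meet stick together. Its occupation laws far downstream
are known when hopping times are exponential and identical at all sites. In this
paper every site has its own hopping-time distribution, and the input is any
stationary ergodic process of finite rate. Under a Lindeberg condition we prove
that the outflow converges to that of coalescing Brownian motions, and we obtain
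in closed form the asymptotic distribution of the number of particles on a set
of consecutive sites. We also show that: (i) for identical sites with
non-constant hopping times, the inverse square root law of occupation holds if
and only if the hopping time has a finite second moment; (ii) for such sites and
renewal input, the square root law of fluctuation holds if and only if it has a
finite third moment; and (iii) for exponential sites of unequal rates, the
Lindeberg condition is necessary as well as sufficient.
\end{abstract}
\maketitle

\section{Introduction}

The Asymmetric Simple Inclusion Process (ASIP) describes particles that travel
in one direction along a lattice and coalesce when they meet \cite{REY}. It can
be read as an aggregation model with open boundaries, or as a line of queues
with unlimited batch service. Reuveni, Hirschberg, Eliazar and Yechiali
\cite{RHEY} studied its \emph{incremental load}, the number of particles on $m$
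consecutive sites starting at site $k$. For Poisson input and identical
exponential hopping times they found its distribution exactly. They showed that
site $k$ is occupied with probability asymptotic to $1/\sqrt{\pi k}$, that the
variance of its occupancy grows like $\sqrt{k}$, and that inter-exit times are
asymptotically Rayleigh. Some of the scaling forms go back to Jain and Barma
\cite{JB}.

Reference \cite{RHEY} argues, from a continuum approximation, that the scaling
forms do not depend on the details of the input. It leaves open whether they
depend on the lattice. In particular it asks when unequal hopping rates are
averaged out, and what happens when hopping times are not exponential. Later
work has moved in other directions. Bonomo and Reuveni computed the covariances
of the occupancies for exponential sites \cite{BR}. Boxma, Kella and Yechiali
let a Markov renewal process open the gates, and obtained the total load of the
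first $k$ sites and the joint distribution for two sites \cite{BKY}. Workload
versions and more general routing were treated in \cite{BKY2,YY}. To our
knowledge the downstream occupation laws have not been obtained for
non-exponential hopping times, and no criterion is known for unequal rates.

Our main goal is to settle both questions for the ASIP in which a site releases
its content a random time after it becomes occupied. This time may have a
different distribution at each site. Under a Lindeberg condition we prove that
the incremental load has a universal distribution, in which each site enters
only through the mean and the variance of its hopping time. We then locate the
points at which universality fails.

Two standard tools are unavailable here. The empty-interval equations used in
\cite{RHEY} do not close, because the rate at which a site empties depends on
how long it has been occupied. Limit theorems for compositions of independent
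monotone maps \cite{NT,KL} do not apply either, because the delay of a particle
depends on whether another particle has already started the clock. We work
instead with the first particle of each cluster, which performs a free random
walk. We borrow the idea of bounding the density by repeated pairwise collisions
from Bramson and Griffeath \cite{BG}, and the idea of restarting from a thinned
configuration from work on coalescing walks \cite{NRS}. The limit is Arratia's
flow \cite{Arratia}, which also arises in a different queueing problem
\cite{Aldous}. The new difficulty is that every merger shifts the trajectory of
the absorbed particles, and these shifts must be controlled on all scales at
once.

Section \ref{sec:model} defines the model and Section \ref{sec:summary} states
the results. Section \ref{sec:walks} rewrites the ASIP in terms of random walks,
and Section \ref{sec:limit} proves the continuum limit. Section
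\ref{sec:implications} draws the consequences for a single site, and Section
\ref{sec:load} treats the incremental load. Section \ref{sec:sharp} examines
the limits of universality, and Section \ref{sec:conclusion} concludes. Three
longer arguments are given in the Appendices.

On notation: $\av{\xi}$ is an expectation and $\av{\xi;A}=\av{\xi\one_A}$. The
symbol $\simeq$ means that a ratio tends to one. Constants $C$ may change from
line to line, and never depend on the site index.

\section{The ASIP with general hopping times}\label{sec:model}

The sites are $k=1,2,\ldots$. Particles reach site $1$ at times
$\cdots\le a_0\le0<a_1\le\cdots$, which form a stationary ergodic point process
of rate $0<\lambda<\infty$. Simultaneous arrivals are allowed. When particles
enter an empty site $k$ they start a clock, distributed as a random variable
$\xi_k>0$. When it rings, everything in the site moves to site $k+1$, including
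particles that entered in the meantime. We write
\begin{equation}
\tau_k=\av{\xi_k}<\infty,\qquad \sigma_k^2=\mathrm{Var}(\xi_k),\qquad
b_k=\sum_{l\le k}\tau_l,\qquad s_k^2=\sum_{l\le k}\sigma_l^2 .
\end{equation}
For exponential clocks, lack of memory makes this the usual ASIP with gate rates
$\mu_k=1/\tau_k$.

Give particle $i$ its own copy $\xi_{i,k}$ of $\xi_k$, to be used if it finds
site $k$ empty. All clocks are independent of each other and of the input. The
time $T_{i,k}$ at which particle $i$ leaves site $k$ obeys $T_{i,0}=a_i$ and
\begin{equation}
T_{i,k}=\begin{cases}
T_{i-1,k} & \text{if } T_{i,k-1}<T_{i-1,k},\\
T_{i,k-1}+\xi_{i,k} & \text{otherwise.}
\end{cases}\label{motion}
\end{equation}
A \emph{steady state} is a solution of Eq.~(\ref{motion}) that is stationary in
time, jointly with the input and the clocks, and is \emph{non-anticipating}.
The latter means that, for every $i$ and $k$, the clocks
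$\{\xi_{j,l}:j\ge i,\ l\ge k\}$ are independent of the collection formed by the
input and all $\xi_{j,l},T_{j,l}$ with $j<i$ or $l<k$. Appendix
\ref{app:exist} shows that a steady state always exists, and that it is unique
for Poisson input. Our results hold for every steady state. We let $\F_k$ denote
the information in the input and in the clocks and exit times of sites
$1,\ldots,k$. The clocks of later sites are independent of $\F_k$.

If $\varphi_i\ge0$ is attached to particle $i$ and does not depend on the origin
of time, its \emph{rate} is
\begin{equation}
\R[\varphi_i]=\Big\langle\sum_{i:\,0<a_i\le1}\varphi_i\Big\rangle .
\end{equation}
We use two standard consequences of stationarity \cite{BB}. A rate is unchanged
if particles are counted by their exit times from a site, or if the $\varphi_i$
are redistributed among particles by a shift-invariant rule. Also, if particle
$i$ carries a weight $\varphi_i$ during a time interval of length $S_i$, the
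mean total weight at time $0$ is $\R[\varphi_iS_i]$ (Little's law).

\section{A summary of key results}\label{sec:summary}

Let $X_k$ be the number of particles in site $k$ in steady state. Our basic
hypothesis is that the variances are finite, that $s_n\to\infty$, and that
\begin{equation}
\lim_{n\to\infty}\frac1{s_n^2}\sum_{k\le n}
\av{\xi_k^2;\,\xi_k>\varepsilon s_n}=0
\quad\text{for every }\varepsilon>0 .\label{L}
\end{equation}
We call this the \emph{Lindeberg condition}. It holds for identical sites
whenever $0<\sigma^2<\infty$. It is assumed in the first three results below,
where the input is arbitrary and $k\to\infty$.

\emph{Occupation probabilities.} We prove that
\begin{equation}
\Pr(X_k>0)\simeq\frac{\tau_k}{\sqrt\pi\,s_k}.\label{occ}
\end{equation}

\emph{Inter-exit times and cluster sizes.} Consider a typical cluster leaving
site $k$. Let $M_k$ be its size and $G_k$ the time until the next cluster
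leaves. Both obey a Rayleigh law: for $u\ge0$,
\begin{equation}
\Pr(G_k>s_ku)\to e^{-u^2/4},\qquad
\Pr(M_k>\lambda s_ku)\to e^{-u^2/4}.\label{ray}
\end{equation}
In fact the whole outflow, with its exit times and cluster sizes, has a
universal limit. It is given in Eq.~(\ref{pp}).

\emph{Incremental load.} Our main result concerns
$L(k,m)=X_k+\cdots+X_{k+m-1}$. Define
\begin{equation}
y=\frac{\tau_k+\cdots+\tau_{k+m-1}}{s_k},\qquad
\Psi(y,u)=\frac1{\sqrt{4\pi}}\int_{u-y}^{u+y}e^{-v^2/4}\,dv .
\end{equation}
Fix $y_{\max}<\infty$. Uniformly over $u\ge0$ and over all $m\ge1$ with
$y\le y_{\max}$,
\begin{equation}
\Pr\big(L(k,m)>\lambda s_ku\big)=\Psi(y,u)+o(1).\label{load}
\end{equation}
For short intervals both sides are small, and a relative estimate is needed.
Suppose in addition that the mean residual hopping time is negligible,
\begin{equation}
\av{\xi_k^2}/\tau_k=o(s_k).\label{res}
\end{equation}
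This is automatic for identical sites, and whenever $\sigma_k/\tau_k$ is
bounded. Then, with the same uniformity,
\begin{equation}
\frac1y\Big|\Pr\big(L(k,m)>\lambda s_ku\big)-\Psi(y,u)\Big|\to0 .
\label{loadrel}
\end{equation}
The case $m=1$ gives $\Pr(X_k>\lambda s_ku\mid X_k>0)\to e^{-u^2/4}$.

\emph{Identical sites and fluctuations.} Now drop the Lindeberg condition, and
let all sites share a non-constant hopping time $\xi$ with mean $\tau$ and
variance $\sigma^2\le\infty$. For every input,
\begin{equation}
\sqrt k\,\Pr(X_k>0)\to\frac{\tau}{\sigma\sqrt\pi},\label{iid}
\end{equation}
where the limit is zero if $\sigma=\infty$. If the input is a renewal process
and $\av{\xi^3}<\infty$, then
\begin{equation}
\mathrm{Var}(X_k)\simeq4\lambda^2\tau\sigma\sqrt{k/\pi}.\label{var}
\end{equation}
If instead $\av{\xi^3}=\infty$, then $\av{X_k^2}=\infty$ for every $k$. Finally,
if the input is a renewal process and $t^\alpha\Pr(\xi>t)$ has a finite positive
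limit for some $1<\alpha<2$, the occupation exponent changes:
\begin{equation}
C^{-1}k^{-1/\alpha}\le\Pr(X_k>0)\le Ck^{-1/\alpha}.\label{heavy}
\end{equation}
Setting $\tau=\sigma=1/\mu$ in Eqs.~(\ref{ray}), (\ref{iid}) and (\ref{var})
returns the three laws of \cite{RHEY}.

\emph{Unequal exponential sites.} Consider the usual ASIP with Poisson input and
arbitrary rates such that $s_k^2=\sum_{l\le k}\mu_l^{-2}\to\infty$. Then
\begin{equation}
\text{Eq.~(\ref{occ}) holds}\iff\text{Eq.~(\ref{L}) holds}\iff
\max_{l\le k}\mu_l^{-1}=o(s_k).\label{iff}
\end{equation}
For example, $\mu_k=k^{-\gamma}$ gives
$\Pr(X_k>0)\simeq\sqrt{(2\gamma+1)/(\pi k)}$ for $\gamma>-1/2$, and
$\Pr(X_k>0)\simeq1/\sqrt{\pi k\ln k}$ for $\gamma=-1/2$.

\section{The ASIP as a system of coalescing walks}\label{sec:walks}

\subsection{Cluster heads}

By Eq.~(\ref{motion}), particles never overtake, and once particle $i$ joins
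particle $i-1$ they stay together. Let $\kappa_i$ be the site where this
happens. It is a stopping time for $(\F_k)$. We call $i$ a \emph{$k$-head} if
$\kappa_i>k$. For $k\ge1$ the $k$-heads are the first particles of the clusters
that leave site $k$. Since $T_{i,k}>a_i$, heads occur arbitrarily far in the
future, and by stationarity also in the past. All clusters are therefore finite.
Let $M_{i,k}$ be the size of the cluster led by $i$, with $M_{i,k}=0$ if $i$ is
not a $k$-head. The rate of $k$-heads is denoted by $\rho_k$. It is positive and
non-increasing in $k$, and $\R[M_{i,k}]=\lambda$.

A $k$-head has always used its own clocks, so
\begin{equation}
T_{i,k}=a_i+b_k+W_{i,k},\qquad W_{i,k}=\sum_{l\le k}(\xi_{i,l}-\tau_l).
\label{free}
\end{equation}
The busy periods of site $k$ are the disjoint intervals $[T_{i,k-1},T_{i,k})$
of the $k$-heads. By non-anticipation, $\xi_{i,k}$ is independent of the event
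$\kappa_i>k$. Little's law gives the exact relation
\begin{equation}
\Pr(X_k>0)=\tau_k\rho_k .\label{little}
\end{equation}

The Lindeberg condition implies that
\begin{equation}
\max_{k\le n}\av{\xi_k^2}=o(s_n^2),\qquad s_{n+1}\simeq s_n,\qquad
\sum_{k\le n}\Pr(\xi_k>\varepsilon s_n)\to0 .\label{small}
\end{equation}
In particular $\max_{k\le n}\tau_k=o(s_n)$, so the centered clocks satisfy the
classical Lindeberg condition. By Prokhorov's invariance principle
\cite{Prokhorov}, the walk $W_{i,k}/s_n$, plotted against $t=s_k^2/s_n^2$,
converges to standard Brownian motion on $[0,1]$.

\subsection{A tagged particle}

Choose a particle $j$ on the basis of the input alone. Let $h_k$ be the last
$k$-head with index at most $j$, so that $h_0=j$ and $T_{j,k}=T_{h_k,k}$. If
$h_l=h_{l-1}$, then $j$ spends the time $\xi_{h_{l-1},l}$ in site $l$. Otherwise
it joins a running clock and spends a time in $(0,\xi_{h_l,l}]$. Define
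\begin{equation}
\begin{gathered}
U_k=\sum_{l\le k}(\xi_{h_{l-1},l}-\tau_l),\qquad
V_k=\sum_{l\le k}(\xi_{h_{l-1},l}-\tau_l)\one\{h_l=h_{l-1}\},\\
J_k=\sum_{l\le k}\tau_l\one\{h_l\ne h_{l-1}\},\qquad
E_k=T_{j,k}-b_k-U_k .
\end{gathered}
\end{equation}
Since $h_{l-1}$ is determined by $\F_{l-1}$, the walk $U$ has the law of $W$
and is independent of the input. By non-anticipation, its $l$th step keeps its
distribution when we also learn whether $h_l=h_{l-1}$. Hence $V$ is a
martingale transform of $U$ by a predictable sequence of zeros and ones, and
$\av{V_k^2}\le s_k^2$.

We need two pathwise estimates. Discarding the time spent in sites where the
head changes gives $T_{j,k}\ge a_j+b_k+V_k-J_k$. Comparison with
Eq.~(\ref{free}) for the particle $h_k$ gives the first estimate,
\begin{equation}
a_j-a_{h_k}\le W_{h_k,k}-V_k+J_k .\label{oneside}
\end{equation}
For the second, let $n_0<n$. Suppose that at most $K$ of the particles
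$h_n,\ldots,j$ are $n_0$-heads, and that the clocks of these heads at sites
$n_0+1,\ldots,n$ are all at most $\varepsilon s_n$. Between these sites $E$
changes only when the head changes. This happens fewer than $K$ times, and each
change is at most $\varepsilon s_n$. Thus
\begin{equation}
\max_{n_0\le k\le n}|E_k-E_{n_0}|\le K\varepsilon s_n .\label{twoside}
\end{equation}

\subsection{Thinning of the clusters}\label{sub:thin}

Fix $\beta=11/10$. Given sites $k_q$ that are eventually increasing, let $D_q$
be the difference of two independent copies of
$\sum_{k_q<l\le k_{q+1}}\xi_l$. Suppose that for some $c>0$ and $q_0\ge0$,
\begin{equation}
\Pr(D_q\ge c\beta^q)\ge2/5\qquad(q\ge q_0).\label{cross}
\end{equation}
Cut the time axis into cells of length $c\beta^q$. Within each cell, pair off
the $k_q$-heads that leave site $k_q$ during that cell, leaving at most one
unpaired. Say that a pair $i<j$ \emph{crosses} if
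\[
T_{i,k_q}+\sum_{k_q<l\le k_{q+1}}\xi_{i,l}\ \ge\
T_{j,k_q}+\sum_{k_q<l\le k_{q+1}}\xi_{j,l}.
\]
Given $\F_{k_q}$, the pairs cross independently, each with probability at least
$2/5$. The members of a crossing pair cannot both be $k_{q+1}$-heads, because
heads leave in strict order. A cell with $N$ heads thus loses at least
$(N-1)/5$ of them on average. Therefore
$\rho_{k_{q+1}}\le\frac45\rho_{k_q}+1/(5c\beta^q)$. Since $4\beta/5=0.88$,
iteration gives
\begin{equation}
\limsup_{q\to\infty}\beta^q\rho_{k_q}\le2/c .\label{thin}
\end{equation}

From here to the end of Section \ref{sec:load} we assume the Lindeberg
condition. Take $k_q=\min\{k:s_k\ge\beta^q\}$. Then $s_{k_q}\simeq\beta^q$, and
$D_q/\beta^q$ has a non-degenerate centered Gaussian limit. So
Eq.~(\ref{cross}) holds for small $c$. By monotonicity of $\rho_k$,
\begin{equation}
s_k\rho_{k-1}\le C .\label{rough}
\end{equation}
Let $W^*_{i,n}$ be the maximum of $|W_{i,k}|$ over $k\le\min(n,\kappa_i)$.
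Doob's inequality for the stopped walk, applied conditionally on the input,
gives
\begin{equation}
\R\big[(W^*_{i,n})^2\big]\le4\sum_{k\le n}\sigma_k^2\rho_{k-1}\le Cs_n ,
\label{doob}
\end{equation}
where we used $\sigma_k^2\le2s_k(s_k-s_{k-1})$.

\section{The continuum limit of the outflow}\label{sec:limit}

We first recall the facts we need about Arratia's flow; see \cite{Arratia} and
Section 2 of \cite{SSS}. There is a random non-decreasing map $f$ of the line
such that $f(x_1),\ldots,f(x_p)$ are the positions at time $1$ of coalescing
standard Brownian motions started at $x_1,\ldots,x_p$. Its range is locally
finite, and its generalized inverse has the same finite-dimensional
distributions as $f$.

Let $\Lambda$ be the image of Lebesgue measure under $f$. By the last property,
$\Lambda((0,y])$ is the position at time $1$ of a Brownian motion of variance
$2$, started at $y$ and absorbed at $0$. The method of images gives
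\begin{equation}
\Pr\big(\Lambda((0,y])>u\big)=\Psi(y,u)\qquad(u\ge0).\label{images}
\end{equation}
Since $\Psi(y,0)=\mathrm{erf}(y/2)$, the atoms of $\Lambda$ have density
$1/\sqrt\pi$. Let $\Xi$ be the point process of pairs (position, mass) of these
atoms. In this section we prove that
\begin{equation}
\Xi_n\equiv\sum_{i:\,\kappa_i>n}
\delta_{\left((T_{i,n}-b_n)/s_n,\ M_{i,n}/(\lambda s_n)\right)}
\ \Longrightarrow\ \Xi,
\qquad s_n\rho_n\to\frac1{\sqrt\pi}.\label{pp}
\end{equation}
The convergence is in distribution, as point processes on
$\mathbb R\times[0,\infty]$. Clusters of negligible size are therefore counted
too. Throughout, for $0<\delta<1$, we let $n_0$ be the first site with
$s_{n_0}\ge\delta s_n$. Then $s_{n_0}\simeq\delta s_n$ and
$s_n\rho_{n_0}\le C/\delta$.

\subsection{A sharp upper bound on the cluster rate}

For an $n_0$-head $i$ set $g_i=T_{i,n_0}-T_{i-1,n_0}$. These gaps tile the time
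axis, so $\R[g_i;\kappa_i>n_0]=1$. Fix $K$ and $\varepsilon$, and sort the
$n$-heads $i$ into three classes.

In the first class, the cluster that leaves site $n$ just before $i$ contains
more than $K$ of the $n_0$-heads. This class has rate at most $\rho_{n_0}/K$.
In the second class, one of the $K$ nearest $n_0$-heads preceding $i$ has a
clock above $\varepsilon s_n$ at one of the sites $n_0+1,\ldots,n$. By
Eq.~(\ref{small}), this class has rate $o(\rho_{n_0})$.

For the remaining $n$-heads, tag $j=i-1$. We have $T_{i,k}>T_{j,k}$ for
$n_0\le k\le n$, so Eq.~(\ref{twoside}) implies
\begin{equation}
\min_{n_0\le k\le n}\big[(W_{i,k}-W_{i,n_0})-(U_k-U_{n_0})\big]
>-g_i-K\varepsilon s_n .\label{survive}
\end{equation}
The walk $U$ uses only clocks of particles before $i$. The bracket is therefore
a difference of two independent walks, and it is independent of $\F_{n_0}$. By
the invariance principle and the reflection principle, it stays above $-x$ with
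probability at most $x/(s_n\sqrt{\pi(1-\delta^2)})+o(1)$. The error is uniform
in $x\ge0$ because the limiting distribution is continuous. We sum the
conditional probability of Eq.~(\ref{survive}) over all $n_0$-heads and add the
first two classes:
\[
s_n\rho_n\le\frac{1+K\varepsilon s_n\rho_{n_0}}{\sqrt{\pi(1-\delta^2)}}
+s_n\rho_{n_0}\Big(\frac1K+o(1)\Big).
\]
Letting $n\to\infty$, $\varepsilon\to0$, $K\to\infty$ and $\delta\to0$, in this
order, we obtain
\begin{equation}
\limsup_{n\to\infty}s_n\rho_n\le1/\sqrt\pi .\label{upper}
\end{equation}

\subsection{Convergence of tagged trajectories}

Let $j(t)$ be the last particle to arrive at or before time $t$. The central
estimate, proved in Appendix \ref{app:tight}, is that for the tagged particle
$j=j(t)$ the variables
\begin{equation}
\frac{t-a_{h_n}}{s_n}\quad\text{and}\quad\frac{T_{j,n}-b_n-t}{s_n}
\quad\text{are tight as }n\to\infty .\label{tight}
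\end{equation}
Their distributions do not depend on $t$.

Take $j=j(xs_n)$. By Eq.~(\ref{tight}), for large $A$ it is very likely that
$h_n$ arrived in $[(x-A)s_n,xs_n]$. The mean number of $n_0$-heads that arrived
in this window is at most $CA/\delta$. By Eq.~(\ref{small}), with probability
tending to one none of them has a clock above $\varepsilon s_n$ at sites
$n_0+1,\ldots,n$. Equation (\ref{twoside}) then shows that
$\max_{n_0\le k\le n}|E_k-E_{n_0}|/s_n\to0$ in probability. Also,
$(E_{n_0}-xs_n)/s_{n_0}$ is tight by Eq.~(\ref{tight}), with bounds independent
of $\delta$. Letting $\delta\to0$ we find, for every $t_0>0$,
\begin{equation}
\max_{k\le n:\ s_k^2\ge t_0s_n^2}
\left|\frac{T_{j,k}-b_k}{s_n}-x-\frac{U_k}{s_n}\right|\to0
\quad\text{in probability.}\label{approx}
\end{equation}

Now tag the particles $j(x_vs_n)$ for $x_1<\cdots<x_p$, and call their walks
$U^v$. For $v\ge2$, let $\tilde U^v$ follow $U^v$ up to and including the first
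site at which the tagged particles $v$ and $v-1$ share a head. After that site
let it use fresh independent clocks. Put $\tilde U^1=U^1$. At each site these
$p$ walks use distinct clocks, selected on the basis of earlier sites. They are
therefore independent copies of $W$.

Pass to a subsequence along which the following converge jointly, on the scale
$t=s_k^2/s_n^2$: the walks $\tilde U^v/s_n$, to independent Brownian motions
$B^v$; the walks $x_v+U^v/s_n$, to Brownian motions $\Gamma^v$; and the merging
times, capped at $1$, to limits $\theta_v$. By construction,
$\Gamma^1=x_1+B^1$ and $\Gamma^v=x_v+B^v$ on $[0,\theta_v]$. Particles keep
their order and never separate. So Eq.~(\ref{approx}) and continuity give
$\Gamma^v\ge\Gamma^{v-1}$ on $[0,1]$, with equality on $[\theta_v,1]$ if
$\theta_v<1$.

Suppose inductively that $\Gamma^{v-1}$ is a function of
$B^1,\ldots,B^{v-1}$. Then $x_v+B^v-\Gamma^{v-1}$ is a Brownian motion of
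variance $2$. It is non-negative up to $\theta_v$, and vanishes there if
$\theta_v<1$. A Brownian motion changes sign immediately after its first zero,
so $\theta_v$ is that first zero, capped at $1$. This completes the induction
and identifies the $\Gamma^v$ as coalescing Brownian motions. Hence the
non-decreasing maps
\begin{equation}
f_n(x)=\big(T_{j(xs_n),n}-b_n\big)/s_n
\end{equation}
converge to $f$ in finite-dimensional distributions.

\subsection{From trajectories to clusters}

Let $f_n^{-1}(z)=\sup\{x:f_n(x)\le z\}$. By monotonicity, $f_n^{-1}$ converges
to $f^{-1}$ in finite-dimensional distributions. The particles that have left
site $n$ by time $b_n+zs_n$ include all that arrived before $s_nf_n^{-1}(z)$,
and none that arrived later. By the ergodic theorem, the number of arrivals in
$(xs_n,x's_n]$, divided by $\lambda s_n$, tends to $x'-x$ locally uniformly.
It follows that
\[
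\Lambda_n\equiv\frac1{\lambda s_n}\sum_j\delta_{(T_{j,n}-b_n)/s_n}
\ \Longrightarrow\ \Lambda .
\]

The points of $\Xi_n$ have the bounded density $s_n\rho_n$, so the sequence
$\Xi_n$ is tight. Let $(\Xi',\Lambda)$ be the limit of $(\Xi_n,\Lambda_n)$ along
a subsequence. As $\Lambda$ is locally finite, $\Xi'$ has no point of infinite
mass, and $\Lambda=\sum_{(z,w)\in\Xi'}w\delta_z$. So at least one point of
$\Xi'$ lies above each atom of $\Lambda$, and these atoms have density
$1/\sqrt\pi$. By Fatou's lemma, the density of $\Xi'$ is at most the lower limit
of $s_n\rho_n$ along the subsequence. By Eq.~(\ref{upper}), this is at most
$1/\sqrt\pi$. All these quantities are therefore equal, and $\Xi'$ has exactly
one point above each atom and no others. This proves Eq.~(\ref{pp}).

\section{Implications of the continuum limit}\label{sec:implications}

\emph{Occupation probabilities.} Equations (\ref{little}) and (\ref{pp}) give
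Eq.~(\ref{occ}).

\emph{Inter-exit times.} The probability that some cluster leaves site $n$ in a
window of length $ys_n$ is $\rho_n\av{\min(G_n,ys_n)}$. By Eq.~(\ref{pp}) it
tends to $\mathrm{erf}(y/2)$. Thus
\[
\int_0^y\Pr(G_n>s_nu)\,du\ \to\ \sqrt\pi\,\mathrm{erf}(y/2)
=\int_0^ye^{-u^2/4}\,du .
\]
The integrands are monotone, so they converge as well. This is the first half of
Eq.~(\ref{ray}).

\emph{Cluster sizes.} The interval $(0,y]$ contains two or more atoms of
$\Lambda$ with probability at most $y/\sqrt\pi-\mathrm{erf}(y/2)=o(y)$. By
Eq.~(\ref{images}), the atoms of mass above $u$ therefore have density
\begin{equation}
\lim_{y\to0}\Psi(y,u)/y=e^{-u^2/4}/\sqrt\pi ,\label{dipole}
\end{equation}
and this limit is uniform in $u$. The number of points of $\Xi_n$ above a unit
interval converges both in distribution and in expectation, so it is uniformly
integrable. Hence the mean number of those with mass above $u$ converges too.
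That is, $s_n\rho_n\Pr(M_n>\lambda s_nu)\to e^{-u^2/4}/\sqrt\pi$, which is the
second half of Eq.~(\ref{ray}).

\section{Incremental load analysis}\label{sec:load}

We now pass from the outflow of one site to a snapshot of many sites. Put
$n=k-1$, $n'=k+m-1$ and $d=b_{n'}-b_n=ys_k$. For $y\le y_{\max}$,
Eq.~(\ref{L}) gives
\[
s_{n'}^2-s_n^2\le\sum_{l=k}^{n'}\av{\xi_l^2}
\le\varepsilon s_{n'}d+o(s_{n'}^2)
\le\big(\varepsilon y_{\max}+o(1)\big)s_{n'}^2 .
\]
Hence $s_{n'}\simeq s_n\simeq s_k$. By Eq.~(\ref{pp}), mergers inside the
interval are rare:
\begin{equation}
\rho_n-\rho_{n'}=o(1/s_k).\label{rare}
\end{equation}
For an $n$-head $i$, let $S_i=\sum_{l=k}^{n'}\xi_{i,l}$ be the time it needs to
cross the interval if it is not absorbed. This time is independent of $\F_n$,
with mean $d$ and variance $o(s_k^2)$. To prove Eqs.~(\ref{load}) and
(\ref{loadrel}) it suffices to consider sequences along which $y$ has a limit
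$y_0$.

\subsection{The case of $y_0>0$}

Fix a large $A$ and a small $\varepsilon$, and consider the $n$-heads that leave
site $n$ during $[-As_k,0]$. Their mean number is bounded. By Eq.~(\ref{rare})
and Chebyshev's inequality, with probability tending to one all of them are
$n'$-heads and satisfy $|S_i/s_k-y_0|<\varepsilon$. By Eq.~(\ref{pp}), with
probability close to one some of them leave site $n$ before time
$-(y_0+1)s_k$. These have left site $n'$ by time $0$, and hence so have all
earlier particles.

On these events, $L(k,m)$ at time $0$ lies between the numbers of particles
that leave site $n$ during $(-(y_0-\varepsilon)s_k,0]$ and during
$(-(y_0+\varepsilon)s_k,0]$. By stationarity the shift $b_n$ in Eq.~(\ref{pp})
is immaterial. Letting $A\to\infty$ and $\varepsilon\to0$, Eqs.~(\ref{images})
and (\ref{pp}) give $\Pr(L(k,m)>\lambda s_ku)\to\Psi(y_0,u)$ for each $u\ge0$,
including $u=0$. The convergence is uniform in $u$, because the functions are
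monotone and the limit is continuous and vanishes at infinity. This proves
Eqs.~(\ref{load}) and (\ref{loadrel}) in this case.

\subsection{The case of $y_0=0$}

Equation (\ref{little}) and a union bound give
\begin{equation}
\Pr\big(L(k,m)>0\big)\le d\rho_n\simeq y/\sqrt\pi .\label{union}
\end{equation}
This already proves Eq.~(\ref{load}). Now assume Eq.~(\ref{res}).

Call an $n$-head $i$ \emph{isolated} if (a) the interval is empty when it
enters, that is, $T_{i-1,n'}\le T_{i,n}$; and (b) the next cluster enters no
earlier than $T_{i,n}+S_i$. The cluster of an isolated head is alone in the
interval for a time $S_i$. For any set $I$ of positive integers, Little's law
gives
\begin{equation}
\Pr\big(L(k,m)\in I\big)\ge d\rho_n\Pr(M_n\in I)
-\R[S_i;\ \kappa_i>n,\ i\text{ not isolated}].\label{lower}
\end{equation}
We claim that the last term is $o(d\rho_n)$. Fix $\eta>0$.

If (a) fails, then the previous $n$-head is absorbed inside the interval, or it
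entered at most $\eta s_k$ before $i$, or its crossing time exceeds $\eta s_k$.
By non-anticipation, the failure of (a) is independent of $S_i$. Its
contribution is therefore at most
\[
d\,\big[\rho_n-\rho_{n'}+\rho_n\Pr(G_n\le\eta s_k)+\rho_ny/\eta\big].
\]
If (b) fails, then the next cluster follows within $\eta s_k$, or
$S_i>\eta s_k$. This contributes at most
\[
d\rho_n\Pr(G_n\le\eta s_k)+\rho_n\av{S_i^2}/(\eta s_k).
\]
Here $\av{S_i^2}\le d^2+\sum_{l=k}^{n'}\av{\xi_l^2}=o(ds_k)$, by $y\to0$ and
Eq.~(\ref{res}). Using Eqs.~(\ref{ray}) and (\ref{rare}), and then letting
$\eta\to0$, we obtain the claim.

Apply Eq.~(\ref{lower}) to $I$ and to its complement in the positive integers,
and compare with Eq.~(\ref{union}). Uniformly in $I$,
\[
\Pr\big(L(k,m)\in I\big)=d\rho_n\big[\Pr(M_n\in I)+o(1)\big].
\]
Equations (\ref{ray}) and (\ref{dipole}) now give Eq.~(\ref{loadrel}).

\section{The limits of universality}\label{sec:sharp}

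\subsection{Identical sites: occupation probabilities}

For $\sigma<\infty$, Eq.~(\ref{iid}) is a special case of Eq.~(\ref{occ}).
Suppose that $\sigma=\infty$, and let
$\phi(\omega)=|\langle e^{\mathrm i\omega\xi}\rangle|^2$. By Fatou's lemma,
$(1-\phi(\omega))/\omega^2\to\infty$ as $\omega\to0$. Take
$k_q=\lceil\beta^{2q}\rceil$ in Section \ref{sub:thin}. The characteristic
function of $D_q/\beta^q$ then tends to zero at every $\omega\ne0$, so
$\Pr(|D_q|<c\beta^q)\to0$ for every $c$. Since $D_q$ is symmetric,
Eq.~(\ref{cross}) holds with $c$ as large as we like. Equation (\ref{thin})
gives $\sqrt k\rho_k\to0$, which completes the proof of Eq.~(\ref{iid}).

For a tail of index $1<\alpha<2$, take $k_q=\lceil\beta^{\alpha q}\rceil$. Then
$D_q/\beta^q$ has a symmetric stable limit, and Eq.~(\ref{cross}) holds for
small $c$. This gives $\rho_k\le Ck^{-1/\alpha}$, the upper bound in
Eq.~(\ref{heavy}).

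The lower bound needs a moment of the cluster size. In Appendix
\ref{app:moment} we show that, for renewal input,
\begin{equation}
\R[M_{i,k}^p]\le Ck^{(p-1)/\alpha}.\label{moment}
\end{equation}
This holds for every $1<p<\alpha$ in the heavy-tailed case. It also holds with
$\alpha=2$ and $p=3$ when $\av{\xi^3}<\infty$. H\"older's inequality gives
$\lambda^p=\R[M_{i,k}]^p\le\rho_k^{p-1}\R[M_{i,k}^p]$. Hence
$\rho_k\ge C^{-1}k^{-1/\alpha}$, and Eq.~(\ref{heavy}) follows.

\subsection{Identical sites: fluctuations}

Let $\av{\xi^3}<\infty$. During the busy period started by a $k$-head $i$ we
have $X_k\le M_{i,k}$. We split according to whether $\xi_{i,k}\le B$, and use
H\"older's inequality and Eq.~(\ref{moment}):
\begin{align*}
\big\langle X_k^2;X_k>A\sqrt k\big\rangle
&\le\R\big[\xi_{i,k}M_{i,k}^2;\,M_{i,k}>A\sqrt k\big]\\
&\le\frac{B\,\R[M_{i,k}^3]}{A\sqrt k}
+\big(\rho_k\av{\xi^3;\xi>B}\big)^{1/3}\R[M_{i,k}^3]^{2/3}\\
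&\le C\sqrt k\,\Big(B/A+\av{\xi^3;\xi>B}^{1/3}\Big).
\end{align*}
Since $k\Pr(X_k>0)$ is of order $\sqrt k$, the variables $X_k^2/k$ are uniformly
integrable conditionally on $X_k>0$. By Eq.~(\ref{loadrel}), the conditional
limit of $X_k/(\lambda\sigma\sqrt k)$ is the Rayleigh law, whose first two
moments are $\sqrt\pi$ and $4$. Therefore $\av{X_k}\to\lambda\tau$ and
$\av{X_k^2}\simeq4\lambda^2\sigma^2k\Pr(X_k>0)$. This is Eq.~(\ref{var}).

Now let $\av{\xi^3}=\infty$. Let $N_i(t)\ge1$ count the particles that enter
site $k$ during $[T_{i,k-1},T_{i,k-1}+t]$. The entry times form a non-empty
stationary point process, so their long-run rate is almost surely positive.
Hence $c_i=\inf_{t>0}N_i(t)/t$ is positive, and it is determined by
$\F_{k-1}$. During the second half of the busy period of a $k$-head $i$ we have
$X_k\ge c_i\xi_{i,k}/2$. Little's law and non-anticipation give
\[
\av{X_k^2}\ge\tfrac18\av{\xi^3}\,\R[c_i^2;\kappa_i>k]=\infty .
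\]

\subsection{Unequal exponential sites}

If $\max_{l\le k}\tau_l=o(s_k)$, the bound
$\av{\xi_l^2;\xi_l>\varepsilon s_k}\le6\tau_l^3/(\varepsilon s_k)$ gives
Eq.~(\ref{L}), and hence Eq.~(\ref{occ}). To complete the proof of
Eq.~(\ref{iff}) we compute $\rho_k$ exactly. The calculation is a version in
time of the empty-interval method used in \cite{RHEY}.

Realize site $k$ as a gate that opens at the points of a Poisson process. For
$t>0$, let $P_k(t)$ be the probability that some particle leaves site $k$ during
$(0,t]$, and extend $P_k$ to an odd function. Let $e_k,e_k'$ be independent
exponential variables of mean $\tau_k$, with $t-e_k$ the last opening before
time $t$. If $e_k<t$, we may take $-e_k'$ to be the last opening before time
$0$. The particles that leave during $(0,t]$ are then those that entered during
$(-e_k',t-e_k]$. If $e_k\ge t$, no particle leaves. On that event
$t-e_k+e_k'$ is symmetric, so an odd function of it averages to zero. Hence
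\[
P_k(t)=\av{P_{k-1}(t-e_k+e_k')}.
\]
For the Poisson input, $P_0(t)=\av{\mathrm{sgn}(t-e_0+e_0')}$ with
$\tau_0=1/\lambda$. So $P_k(t)=\Pr(|\sum_{l=0}^k(e_l-e_l')|<t)$ for $t>0$.
Differentiating at $t=0$ and using Fourier inversion gives
\begin{equation}
\rho_k=\frac1\pi\int_{-\infty}^{\infty}
\prod_{l=0}^k\frac{1}{1+\tau_l^2\omega^2}\,d\omega .
\end{equation}
Suppose that $\max_{1\le l\le k}\tau_l/s_k\to\theta>0$ along a subsequence.
Rescale $\omega$ by $s_k$, and apply $1/(1+x)\ge e^{-x}$ to every factor except
the one attaining the maximum. Along the subsequence,
\[
\liminf s_k\rho_k\ge\frac1\pi\int
\frac{e^{-(1-\theta^2)\omega^2}}{1+\theta^2\omega^2}\,d\omega
>\frac1\pi\int e^{-\omega^2}d\omega=\frac1{\sqrt\pi}.
\]
So Eq.~(\ref{occ}) fails, and Eq.~(\ref{iff}) is proved.

\section{Conclusion}\label{sec:conclusion}

We have shown that the downstream laws of the ASIP require neither exponential
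hopping times nor identical sites. Under the Lindeberg condition, the
accumulated variance $s_k^2$ sets the rate and size of the clusters, the local
means $\tau_k$ convert time into lattice distance, and the input contributes
only its rate. The two moments are tied together for exponential clocks, so
their separate roles are not visible in the solvable model. For identical
sites, the occupation probability is inversely proportional to the coefficient
of variation of the hopping time.

Our general results are asymptotic, and they concern distribution functions.
They do not give a formula at finite $k$, or a local limit for the probability
of one given particle number. The latter would need assumptions on the input,
since arrivals in pairs make every load even. It also remains open to find the
scaling limit behind Eq.~(\ref{heavy}), and to treat hopping times that depend
on cluster size. Gates that follow their own non-Poissonian schedules, whether
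or not the site is occupied, define a different model that we have not
considered.

\appendix

\section{Existence of a steady state}\label{app:exist}

As for loss systems \cite{BB}, we construct a steady state on an enlarged
probability space. Put $\hat T_{i,k}=a_i+b_k+W_{i,k}$, and let $\chi_{j,k}$ be
the indicator that $j$ is a $k$-head. Equation (\ref{motion}) can be written as
\begin{equation}
\chi_{j,0}=1,\qquad
\chi_{j,k}=\chi_{j,k-1}\prod_{i<j:\ \hat T_{i,k}>\hat T_{j,k-1}}(1-\chi_{i,k}),
\label{chi}
\end{equation}
with $T_{j,k}=\hat T_{h,k}$ for the last $h\le j$ such that $\chi_{h,k}=1$.
Such an $h$ exists by induction on $k$, since a $(k-1)$-head either is a
$k$-head or has one before it. The mean number of particles with
$a_i\le t<\hat T_{i,k}$ is $\lambda b_k<\infty$. So almost surely every product
in Eq.~(\ref{chi}) has finitely many factors.

Start the lattice empty at a time chosen uniformly from $[-t,0]$, independently
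of everything else, and set $\chi=0$ for earlier particles. The array $\chi$
takes values in a compact product space, and the law of the input and clocks
does not depend on $t$. Along a subsequence $t\to\infty$, the joint law
therefore converges stably \cite{JM}. This means that it converges against
every bounded function that is measurable in the input and clocks and
continuous in $\chi$.

The indicator of each constraint in Eq.~(\ref{chi}) is such a function, so the
limit satisfies all the constraints. A fixed time shift changes the law of the
starting time by $O(1/t)$ in total variation, so the limit is stationary.
Before the limit, $\chi_{j,l}$ involves only the clocks $\xi_{i,k}$ with
$i\le j$ and $k\le l$. The resulting independence passes to the limit and gives
non-anticipation.

For Poisson input, the intervals $[a_i,\hat T_{i,k})$ form an infinite-server
queue with finite mean service time. This queue is empty at arbitrarily early
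times. At those times sites $1,\ldots,k$ are empty in any steady state, and
Eq.~(\ref{motion}) determines their future. The steady state is thus unique.

\section{Derivation of Eq.~(\ref{tight})}\label{app:tight}

Take $t=0$ and set $\ell_k=-a_{h_k}\ge0$, which is non-decreasing in $k$. We
bound $\ell_k$ by the number of head changes, bound that number by $\ell_k$
itself, and then solve the resulting inequality. The sites $k_q$ are those used
for Eq.~(\ref{rough}).

\subsubsection*{Part I: the displacement of the head}

Let $Y_k$ be the supremum of $(|W_{i,k}|-|a_i|/2)_+$ over the $k$-heads with
$a_i\le0$. By Eq.~(\ref{doob}),
\begin{equation}
\Pr(Y_k>z)\le\int_0^\infty\frac{Cs_k\,dx}{(z+x/2)^2}\le\frac{Cs_k}{z}.
\label{Y}
\end{equation}
We have $|W_{h_k,k}|\le Y_k+\ell_k/2$. Equations (\ref{oneside}) and
(\ref{free}) give
\begin{equation}
\ell_k\le2\big(\ell_0+Y_k+|V_k|+J_k\big),\qquad
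|T_{j,k}-b_k|\le Y_k+\tfrac32\ell_k .\label{ell}
\end{equation}
It therefore suffices to show that $\ell_k/s_k$ is tight.

\subsubsection*{Part II: a local bound on the number of heads}

Let $N_q(x)$ be the number of $k_q$-heads that arrived in $[-x,0]$. We claim
that there is a constant $C_1$ with the following property. For $r\ge q_0$ and
$x\ge\beta^r$, outside an event of probability at most $C\beta^r/x$,
\begin{equation}
N_{q+1}(x)\le\tfrac56N_q(x)+C_1x/\beta^q
\quad\text{for all }q_0\le q<r .\label{local}
\end{equation}

Pair off the heads counted by $N_q(x)$ within cells, as in Section
\ref{sub:thin}, and let $p_q$ be the number of pairs. By Eq.~(\ref{doob}), the
probability that some particle arriving in $[-x,0]$ has $W^*_{i,k_r}>x$ is at
most $C\beta^r/x$. Outside this event, the heads counted by $N_q(x)$ leave site
$k_q$ during $b_{k_q}+[-2x,x]$. This interval meets at most $3x/(c\beta^q)+2$
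cells, so $2p_q\ge N_q(x)-Cx/\beta^q$.

Given $\F_{k_q}$, the number of crossing pairs has mean at least $2p_q/5$ and
variance at most $p_q/4$. It falls below $p_q/3-z$ with probability at most
\[
\frac{p_q/4}{(p_q/15+z)^2}\le\frac1z .
\]
With $z=x/\beta^q$, the sum of these probabilities over $q<r$ is at most
$10\beta^r/x$. Each crossing pair removes a head, and Eq.~(\ref{local})
follows.

Apply this to the points $x=\beta^r,2\beta^r,4\beta^r,\ldots$. Let $Z_r$ be the
first of them from which Eq.~(\ref{local}) holds at all further points. Summing
a geometric series gives
\begin{equation}
\Pr(Z_r>z)\le C\beta^r/z .\label{Z}
\end{equation}
Since $5\beta/6=11/12$, iteration of Eq.~(\ref{local}) gives
$\beta^rN_r(x)\le\beta^{q_0}N_{q_0}(x)+Cx$ at each such point $x\ge Z_r$. By the
ergodic theorem for the input, $\sup_{x\ge1}N_{q_0}(x)/x$ is almost surely
finite. As $N_r$ is monotone, there is a finite random variable $K$ such that
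\begin{equation}
N_r(x)\le K(x+Z_r)/\beta^r\quad\text{for all }x\ge0\text{ and }r\ge q_0 .
\label{count}
\end{equation}

\subsubsection*{Part III: closing the estimate}

Each head change at a site $k_r<l\le k_{r+1}$ produces a different $k_r$-head
that arrived in $[-\ell_{k_{r+1}},0]$. Set
$\varepsilon_r=\beta^{-r}\max_{l\le k_{r+1}}\tau_l$, which tends to zero by
Eq.~(\ref{small}). For $q>q_1\ge q_0$, Eq.~(\ref{count}) gives
\[
J_{k_q}\le b_{k_{q_1}}
+K\sum_{r=q_1}^{q-1}\varepsilon_r\big(\ell_{k_{r+1}}+Z_r\big).
\]
Given $\eta>0$, choose $K_0$ with $\Pr(K>K_0)<\eta$. Then choose $q_1$ so that
$2K_0\varepsilon_r\le1/44$ for $r\ge q_1$. On the event $K\le K_0$,
Eq.~(\ref{ell}) becomes
\begin{equation}
\ell_{k_q}\le H_q+\frac1{44}\sum_{r=q_1+1}^{q}\ell_{k_r},\qquad
H_q=2\big(\ell_0+b_{k_{q_1}}+Y_{k_q}+|V_{k_q}|\big)+\sum_{r=q_1}^{q-1}Z_r .
\label{gronwall}
\end{equation}

Fix $Q>q_1$ and introduce the weights $w_q=\beta^{(Q+q)/2}$, which satisfy
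$\sum_{r\le q}w_r\le22w_q$. Divide Eq.~(\ref{gronwall}) by $w_q$ and maximize
over $q_1<q\le Q$. The sum contributes at most half of the maximum on the left,
so
\[
\ell_{k_Q}/\beta^Q\le2\max_{q_1<q\le Q}H_q/w_q .
\]
By Eqs.~(\ref{Y}) and (\ref{Z}) and the bound $\av{V_k^2}\le s_k^2$, each of
$Y_{k_q}$, $Z_q$ and $|V_{k_q}|$ exceeds $Aw_q$ with probability at most
$C\beta^{(q-Q)/2}/A$. The sum of these probabilities over $q\le Q$ is at most
$C/A$. Hence $\max_qH_q/w_q$ is tight as $Q\to\infty$. Since $\eta$ was
arbitrary, $\ell_{k_Q}/\beta^Q$ is tight. Monotonicity of $\ell_k$ extends this
to $\ell_k/s_k$, which proves Eq.~(\ref{tight}).

\section{Derivation of Eq.~(\ref{moment})}\label{app:moment}

In both cases covered by Eq.~(\ref{moment}) we have
\begin{equation}
\rho_k\le Ck^{-1/\alpha},\qquad
\Big\langle\max_{l\le k}|W_{i,l}|^p\Big\rangle\le Ck^{p/\alpha}.
\label{inputs}
\end{equation}
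The first bound was proved above. By Doob's inequality it is enough to check the
second at $l=k$. For $p=3$ it is the Marcinkiewicz--Zygmund inequality. For
$p<\alpha<2$, split each clock according to whether it exceeds $k^{1/\alpha}$.
The centered sum of the small parts has variance at most $Ck^{2/\alpha}$. By the
von Bahr--Esseen inequality \cite{BE}, the centered sum of the large parts has
$p$th moment at most $Ck\av{\xi^p;\xi>k^{1/\alpha}}\le Ck^{p/\alpha}$.

We now bound the three terms on the right of Eq.~(\ref{oneside}).

\emph{The walk of the head.} Split $W_{i,k}$ into its first step and its
increments over the blocks of sites $(2^r,2^{r+1}]$, $2^r<k$. A $k$-head is also
a $2^r$-head, and the latter event is independent of the clocks in the block.
Minkowski's inequality and Eq.~(\ref{inputs}) give
\begin{equation}
\R\big[|W_{i,k}|^p;\kappa_i>k\big]^{1/p}
\le C+C\sum_{2^r<k}\big(2^{-r/\alpha}2^{rp/\alpha}\big)^{1/p}
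\le Ck^{(p-1)/(\alpha p)}.\label{Wp}
\end{equation}

\emph{The martingale.} Write $V_{j,k}$ for $V_k$ when particle $j$ is tagged.
By Burkholder's inequality \cite{Burkholder}, for $p>1$ a transform by a
predictable sequence bounded by one increases the $L^p$ norm of a martingale by
at most a constant factor. We apply it conditionally on the input, and then use
Jensen's inequality:
\begin{equation}
\R\big[|V_{j,k}|^{p-1}\big]\le Ck^{(p-1)/\alpha}.\label{Vp}
\end{equation}

\emph{The head changes.} Seen from a typical particle $i$, the subsequent
interarrival times are independent and identically distributed with mean
$1/\lambda$. Divide the particles $i,i+1,\ldots$ into blocks of
$B\ge12\lambda\tau$ particles. Fix a site $k_*$. Call a block \emph{good} if
for each pair $j<j'$ in it, $\hat T_{j',l}\le\hat T_{j,l}$ for some
$1\le l\le k_*$. A good block contains at most one $k_*$-head, and different
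blocks are good independently. A non-degenerate symmetric random walk is
unbounded in both directions. We can therefore choose $k_*$ so that a block is
good with probability at least $1-1/B$.

Assign the value $1$ to a good block and $B$ to any other. These values are
bounded and independent, have mean at most $2$, and dominate the numbers of
$k_*$-heads in the blocks. Let $\nu_i(r)$ count the $k_*$-heads among
$i,\ldots,i+r$. By Chernoff's bound, outside an event of probability
exponentially small in $r$,
\[
\nu_i(r)\le3(r/B+1)\quad\text{and}\quad a_{i+r}-a_i\ge7r/(8\lambda).
\]
The second estimate needs no further moment assumption, because interarrival
times are non-negative. Consequently there is a variable $Q_i\ge1$ with an
exponential tail, not depending on $k$, such that
\begin{equation}
a_{i+r}-a_i-\tau\big(k_*+\nu_i(r)\big)\ge r/(2\lambda)
\quad\text{for all }r\ge Q_i .\label{Q}
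\end{equation}

Let $i$ be a $k$-head with $M=M_{i,k}$, and tag the particle $j=i+r$ with
$0\le r<M$. Its head changes at most $k_*+\nu_i(r)$ times. Equations
(\ref{oneside}) and (\ref{Q}) give
\[
r+1\le2Q_i+2\lambda\big(|W_{i,k}|+|V_{i+r,k}|\big).
\]
Raise this to the power $p-1$ and sum over $r$:
\[
M^p/p\le CM\big(Q_i+|W_{i,k}|\big)^{p-1}+C\sum_{r<M}|V_{i+r,k}|^{p-1}.
\]
By Young's inequality, the first term on the right is at most
$M^p/(2p)+C(Q_i^p+|W_{i,k}|^p)$. Every particle belongs to exactly one cluster,
so taking rates yields
\[
\R[M_{i,k}^p]\le C\Big(\R[Q_i^p]+\R\big[|W_{i,k}|^p;\kappa_i>k\big]
+\R\big[|V_{j,k}|^{p-1}\big]\Big).
\]
Equations (\ref{Wp}) and (\ref{Vp}) complete the derivation.

\end{document}
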